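\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{On a diffuse interface model of tumor growth:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study a tumor growth model in which a Cahn-Hilliard equation and a reaction-diffusion equation exchange mass through a proliferation function $p$. Frigeri, Grasselli and Rocca proved that it has finite energy weak solutions with tumor fraction in $L^2(0,T;H^3(\Omega))$, when the potential has growth $\rho<6$ and $p$ has growth $q<9$. Their proof uses two nested approximations and a bootstrap argument. We obtain their theorem from one Galerkin scheme and one elementary inequality at fixed time. The same proof covers the critical growth $\rho=6$ and every continuous $p\geq0$ of growth $q<14$. The inequality also shortens the proofs of uniqueness, of regularity and of the existence of the global attractor.
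\end{abstract}

\section{Introduction}

Diffuse interface models describe a tumor and the surrounding tissue as a mixture whose components are separated by thin transition layers (see \cite{CL}). A thermodynamically consistent model of this kind was derived by Hawkins-Daarud, van der Zee and Oden \cite{HZO}. Without chemotaxis and with unit mobilities, the tumor fraction $\varphi$ and the nutrient fraction $\psi$ solve
\begin{align}
&\varphi_t=\Delta\mu+p(\varphi)(\psi-\mu),\label{eq1}\\
&\mu=-\Delta\varphi+F'(\varphi),\label{eq2}\\
&\psi_t=\Delta\psi-p(\varphi)(\psi-\mu)\label{eq3}
\end{align}
in $\Omega\times(0,\infty)$. The domain $\Omega\subset\mathbb{R}^3$ is bounded, $F$ is a potential such as a double well, and $p\geq0$ is the proliferation function. The boundary and initial conditions are
\begin{align}
&\partial_n\varphi=\partial_n\mu=\partial_n\psi=0\quad\mbox{on }\partial\Omega\times(0,\infty),\label{bcs}\\
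&\varphi(0)=\varphi_0,\qquad\psi(0)=\psi_0\quad\mbox{in }\Omega.\label{ics}
\end{align}
Smooth solutions satisfy $\frac{d}{dt}\E(\varphi,\psi)+\D=0$, where the energy and the dissipation are
\begin{align}
\E(\varphi,\psi)&:=\int_\Omega\Big(\frac12|\nabla\varphi|^2+F(\varphi)+\frac12\psi^2\Big),\label{energy}\\
\D&:=\int_\Omega\Big(|\nabla\mu|^2+|\nabla\psi|^2+p(\varphi)(\psi-\mu)^2\Big).\label{diss}
\end{align}

Colli, Gilardi and Hilhorst \cite{CGH} reached this problem as a limit of viscous systems, for quartic $F$ and bounded $p$. The main theorem of Frigeri, Grasselli and Rocca \cite[Theorem 1]{FGR} allows $F$ and $p$ to have polynomial growth of orders $\rho<6$ and $q<9$. For all data of finite energy it gives a weak solution with $\varphi\in L^2(0,T;H^3(\Omega))$ that satisfies the energy inequality, with equality if $q\leq4$. The proof treats $\rho\leq4$ by a Galerkin scheme. For larger $\rho$ it adds a Yosida regularization of $F$ and a second passage to the limit. The $H^3$ bound then comes from a bootstrap through the spaces $W^{3,s}(\Omega)$, whose number of steps is unbounded as $\rho\to6$. The case $\rho=6$ is left open in \cite[Remark 2]{FGR}. The same double approximation is invoked in \cite{CRW} for the system with a source, and it is carried out in \cite{GY} for the system with chemotaxis, again with $\rho<6$ and $q<9$. For related systems, Garcke and Lam \cite{GL1,GL2} also obtain the $H^3$ regularity for growth less than six.

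Our purpose is to give a short proof of \cite[Theorem 1]{FGR}. The energy bounds $\varphi$ in $H^1(\Omega)$. Given this bound, at each fixed time we have
\begin{equation}\label{chain}
\|F'(\varphi)\|_{H^1}\ \lesssim\ 1+\|\varphi\|_{L^\infty}^4\ \lesssim\ 1+\|\Delta\varphi\|_{L^2}^2\ \lesssim\ 1+\|\nabla\mu\|_{L^2}.
\end{equation}
The first step uses the growth of $F$, the second is Agmon's inequality, and the third comes from testing \eqref{eq2} with $-\Delta\varphi$. This test is also made in \cite{FGR}, where $\int_\Omega\mu\Delta\varphi$ is estimated by Young's inequality and the resulting bound is quadratic in $\mu$. Integrating by parts instead gives a bound which is linear in $\nabla\mu$, hence square integrable in time. The $H^3$ regularity can then be read off from \eqref{eq2}. Since \eqref{chain} also holds for the Galerkin solutions with the original potential, we need no regularization of $F$, no bootstrap, no distinction of cases for $\rho$, and only the $L^2$ theory of the Neumann problem.

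Two other parts of the proof become simpler. We write the reaction term as the product of $\sqrt{p(\varphi)}$ and $\sqrt{p(\varphi)}(\psi-\mu)$, so that a single argument gives both its limit and the energy inequality. We obtain the energy equality by projecting the solution onto the Galerkin spaces, so that no chain rule for convex functionals is needed. The proof applies as it stands to $\rho\leq6$ and $q<14$.

The individual devices are known. The last step of \eqref{chain} is the $L^4(0,T;H^2(\Omega))$ estimate familiar from Cahn-Hilliard systems with singular potentials (see Giorgini, Grasselli and Wu \cite{GGW}). Splitting off a square root is customary for degenerate mobilities (cf.\ \cite{EG}). For the present system it is used in \cite{FGR} to prove the lower semicontinuity of the dissipation, and in \cite{CRW} to bound the mean of $\varphi_t$. Our Galerkin scheme and its energy estimate are those of \cite{FGR}. What we add is the observation that these devices, combined through \eqref{chain}, prove the whole theorem.

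\paragraph{Plan of the paper.} Section~\ref{sec:notation} lists the classical facts that we use. In Section~\ref{sec:weak} we prove the main result, Theorem~\ref{existence}, by way of Lemma~\ref{key}. The remaining results are by-products of that lemma and play no role in the existence proof. They recover the other three theorems of \cite{FGR}, now including $\rho=6$: uniqueness at the end of Section~\ref{sec:weak}, and strong solutions and the global attractor in Section~\ref{sec:strong}.

\section{Notation and preliminaries}
\label{sec:notation}

As in \cite{FGR}, $\Omega\subset\mathbb{R}^3$ is a bounded domain of class $C^{2,1}$. We put $Q:=\Omega\times(0,T)$, $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. The norms of $H$ and $L^s(\Omega)$ are written $\|\cdot\|$ and $\|\cdot\|_s$, duality pairings are written $\langle\cdot,\cdot\rangle$, and $(f,g):=\int_\Omega fg$. Recall that $V\hookrightarrow L^6(\Omega)$, that $L^{6/5}(\Omega)\hookrightarrow V'$, and that $\|u\|^2\leq\|u\|_V\|u\|_{V'}$.

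Let $A:V\to V'$ be the Riesz map. It acts as $-\Delta+I$ on
$$D(A):=\{u\in H^2(\Omega):\ \partial_nu=0\mbox{ on }\partial\Omega\},$$
which we norm by $\|Au\|$. The dual space $D(A)'$ is denoted by $D(A^{-1})$ in \cite{FGR}. For $u\in D(A)$ we have
\begin{equation}\label{tools}
\|u\|_{H^2}\leq c\|Au\|,\qquad \|u\|_{H^3}\leq c\|Au\|_V,\qquad \|u\|_\infty^2\leq c\|u\|_V\|u\|_{H^2}.
\end{equation}
The first two bounds are elliptic regularity \cite[Chap.~2]{Gr}; the second includes the assertion that $Au\in V$ implies $u\in H^3(\Omega)$. The third is Agmon's inequality \cite[Chap.~II]{Te}.

Let $\{w_j\}$ be an orthonormal basis of $H$ made of eigenfunctions of $A$, with $w_1$ constant. Let $P_n$ be the orthogonal projector of $H$ onto $\W_n:=\operatorname{span}\{w_1,\dots,w_n\}$. It commutes with $\Delta$ on $D(A)$. In each of the spaces $V'$, $H$, $V$ and $D(A)$ it has norm one and converges strongly to the identity. We also set $\W_\infty:=D(A)$ and $P_\infty:=I$.

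Compactness will come from the Aubin-Lions lemma in the form of \cite[Corollary 4]{Si}.

\begin{lem}\label{AL}
Let $X\hookrightarrow B\hookrightarrow Y$ be Banach spaces, the first embedding being compact, and let $r>1$. Then every bounded subset of $L^\infty(0,T;X)\cap W^{1,r}(0,T;Y)$ is relatively compact in $C([0,T];B)$.
\end{lem}

\section{Existence and uniqueness of weak solutions}
\label{sec:weak}

We make the following hypotheses, in which $\alpha,c_1,\dots,c_4$ are positive constants and $s$ ranges over $\mathbb{R}$.
\begin{description}
\item[(F)] $F\in C^2(\mathbb{R})$, \ $-\alpha\leq F''(s)\leq c_1(1+s^4)$, \ and $F(s)\geq c_2|s|-c_3$.
\item[(P)] $p\in C(\mathbb{R})$ and $0\leq p(s)\leq c_4(1+|s|^q)$ for some $q\in[1,14)$.
\end{description}
By (F) we have $|F'(s)|\leq c(1+|s|^5)$ and $|F(s)|\leq c(1+s^6)$. Hence $\E$ is continuous on $V\times H$ and bounded on bounded sets. The lower bound on $F$ and the Poincar\'e-Wirtinger inequality show that $\E$ is bounded below and has bounded sublevel sets.

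\begin{defn}\label{def}
Given $[\varphi_0,\psi_0]\in V\times H$ and $T>0$, we call $[\varphi,\psi]$ a weak solution to \eqref{eq1}--\eqref{ics} on $[0,T]$ if
\begin{align*}
&\varphi\in L^\infty(0,T;V)\cap L^2(0,T;D(A)),\qquad \psi\in L^\infty(0,T;H)\cap L^2(0,T;V),\\
&\mu:=-\Delta\varphi+F'(\varphi)\in L^2(0,T;V),\qquad R:=p(\varphi)(\psi-\mu)\in L^1(Q),\\
&\varphi_t,\psi_t\in L^r(0,T;D(A)')\quad\mbox{for some }r>1,
\end{align*}
if \eqref{ics} holds, and if for almost every $t$ and all $\chi\in D(A)$
\begin{equation}\label{wf}
\langle\varphi_t,\chi\rangle+(\nabla\mu,\nabla\chi)=(R,\chi),\qquad
\langle\psi_t,\chi\rangle+(\nabla\psi,\nabla\chi)=-(R,\chi).
\end{equation}
\end{defn}

A weak solution is weakly continuous with values in $V\times H$, so that \eqref{ics} is meaningful and the energy is defined at every time.

\begin{thm}\label{existence}
Let (F) and (P) hold and let $[\varphi_0,\psi_0]\in V\times H$. There is a pair $[\varphi,\psi]$ which, for every $T>0$, is a weak solution on $[0,T]$ with
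\begin{equation}\label{reg}
\varphi\in L^2(0,T;H^3(\Omega)),\quad F(\varphi)\in L^\infty(0,T;L^1(\Omega)),\quad \sqrt{p(\varphi)}(\psi-\mu)\in L^2(Q),
\end{equation}
and which satisfies
\begin{equation}\label{enineq}
\E(\varphi(t),\psi(t))+\int_0^t\D\,d\tau\leq\E(\varphi_0,\psi_0),\qquad\forall t>0.
\end{equation}
If $q\leq4$, then $\varphi_t,\psi_t\in L^2(0,T;V')$, the identities \eqref{wf} hold for all $\chi\in V$, and \eqref{enineq} is an equality.
\end{thm}

\begin{oss}
Theorem~\ref{existence} contains \cite[Theorem 1]{FGR}. There $p$ is locally Lipschitz with $q<9$, the potential has the same linear lower bound, and $F=F_0+\lambda$, where $\lambda''$ is bounded and $F_0''$ lies between two positive multiples of $1+|s|^{\rho-2}$, with $2\leq\rho<6$. Such a potential satisfies (F), and it does so for $\rho=6$ as well.
\end{oss}

The next lemma is the precise form of \eqref{chain}. It applies to Galerkin solutions ($n<\infty$) and to weak solutions ($n=\infty$).

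\begin{lem}\label{key}
Let (F) hold, let $n\in\mathbb{N}\cup\{\infty\}$, and let $u\in\W_n$ with $\|u\|_V\leq K$. Then
\begin{equation}\label{key1}
\|u\|_\infty^4+\|F'(u)\|_V\leq C\big(1+\|\Delta u\|^2\big).
\end{equation}
If $m:=-\Delta u+P_nF'(u)$ belongs to $V$, then also
\begin{equation}\label{key2}
\|u\|_\infty^4+\|u\|_{H^2}^2+\|m\|_V+\|u\|_{H^3}\leq C\big(1+\|\nabla m\|\big).
\end{equation}
The constant $C$ depends only on $K$, $F$ and $\Omega$.
\end{lem}

\begin{proof}
By \eqref{tools} we have $\|u\|_\infty^4\leq cK^2\|u\|_{H^2}^2\leq C(1+\|\Delta u\|^2)$. Since $\nabla F'(u)=F''(u)\nabla u$, assumption (F) gives $\|F'(u)\|_V\leq c(1+\|u\|_\infty^4)(1+K)$. This proves \eqref{key1}.

Now multiply the definition of $m$ by $-\Delta u$. As $P_n\Delta u=\Delta u$ and $\partial_nu=0$, integration by parts gives
$$\|\Delta u\|^2=(\nabla m,\nabla u)-\int_\Omega F''(u)|\nabla u|^2\leq K\|\nabla m\|+\alpha K^2.$$
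Thus $\|u\|_\infty^4$, $\|u\|_{H^2}^2$ and $\|F'(u)\|_V$ are at most $C(1+\|\nabla m\|)$. So is $\|m\|_V$, by the Poincar\'e-Wirtinger inequality and $(m,1)=(F'(u),1)$. So is $\|u\|_{H^3}$, by \eqref{tools} and $Au=m-P_nF'(u)+u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
\emph{Step I (approximation and estimates).} We seek $\varphi_n,\psi_n$ with values in $\W_n$ and initial values $P_n\varphi_0$, $P_n\psi_0$ such that
\begin{equation}\label{gal}
\varphi_n'=\Delta\mu_n+P_nR_n,\qquad \psi_n'=\Delta\psi_n-P_nR_n,\qquad \mu_n=-\Delta\varphi_n+P_nF'(\varphi_n),
\end{equation}
where the reaction term is factored as
$$R_n:=h_nz_n,\qquad h_n:=\sqrt{p(\varphi_n)},\qquad z_n:=h_n(\psi_n-\mu_n).$$
Peano's theorem provides a local $C^1$ solution. Testing the first two equations with $\mu_n$ and $\psi_n$, adding and integrating, we find
\begin{equation}\label{galen}
\E(\varphi_n(t),\psi_n(t))+\int_0^t\D_n\,d\tau=\E(P_n\varphi_0,P_n\psi_0),
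\end{equation}
where $\D_n:=\|\nabla\mu_n\|^2+\|\nabla\psi_n\|^2+\|z_n\|^2$. The right hand side tends to $\E(\varphi_0,\psi_0)$. Hence the solution stays bounded, it extends to $[0,\infty)$, and
\begin{equation}\label{b1}
\sup_{t\geq0}\big(\|\varphi_n(t)\|_V+\|\psi_n(t)\|\big)+\int_0^\infty\D_n\,d\tau\leq C.
\end{equation}
Here and below, all bounds are uniform in $n$.

Fix $T>0$. By \eqref{b1} and \eqref{key2}, $\psi_n$ and $\mu_n$ are bounded in $L^2(0,T;V)$, $\varphi_n$ is bounded in $L^2(0,T;D(A)\cap H^3(\Omega))$, and
\begin{equation}\label{b2}
\int_Q|\varphi_n|^{14}\leq\int_0^T\|\varphi_n\|_\infty^8\|\varphi_n\|_6^6\,d\tau\leq C\int_0^T\big(1+\|\nabla\mu_n\|^2\big)\,d\tau\leq C.
\end{equation}
Therefore $F'(\varphi_n)$ is bounded in $L^{14/5}(Q)$ and $h_n$ is bounded in $L^{28/q}(Q)$. Both exponents exceed $2$. As $z_n$ is bounded in $L^2(Q)$, the product $R_n$ is bounded in $L^r(Q)$ with $r:=28/(14+q)\in(1,2)$. For $\chi\in D(A)$ we have $\|P_n\chi\|_\infty\leq c\|A\chi\|$, so \eqref{gal} gives
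$$|(\varphi_n',\chi)|+|(\psi_n',\chi)|\leq c\big(\|\nabla\mu_n\|+\|\nabla\psi_n\|+\|R_n\|_1\big)\|A\chi\|.$$
Thus $\varphi_n'$ and $\psi_n'$ are bounded in $L^r(0,T;D(A)')$.

\smallskip
\emph{Step II (passage to the limit).} By a diagonal argument we choose one subsequence along which, for every $T$, the functions $\varphi_n,\psi_n,\mu_n,\varphi_n',\psi_n'$ converge weakly, or weakly star, in the above spaces. Call the limits $\varphi,\psi,\mu,\varphi_t,\psi_t$. By Lemma~\ref{AL} we may also assume that
\begin{equation}\label{strong}
\varphi_n\to\varphi\ \mbox{ in }C([0,T];H)\mbox{ and a.e.\ in }Q,\qquad \psi_n\to\psi\ \mbox{ in }C([0,T];V').
\end{equation}
In particular \eqref{ics} holds. By Vitali's theorem and the bounds following \eqref{b2},
$$F'(\varphi_n)\to F'(\varphi),\qquad h_n\to h:=\sqrt{p(\varphi)}\qquad\mbox{strongly in }L^2(Q).$$
The product of a strongly and a weakly convergent sequence in $L^2(Q)$ converges weakly in $L^1(Q)$. We use this fact twice. First, $z_n\rightharpoonup z:=h(\psi-\mu)$ in $L^1(Q)$, and therefore in $L^2(Q)$, where $z_n$ is bounded. Second, $R_n=h_nz_n\rightharpoonup hz=R$ in $L^1(Q)$.

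Now test \eqref{gal} with $\eta(t)w_j$, where $\eta\in C_c^\infty(0,T)$, and let $n\to\infty$. We obtain $\mu=-\Delta\varphi+F'(\varphi)$, and \eqref{wf} for $\chi=w_j$. The span of the $w_j$ is dense in $D(A)\hookrightarrow L^\infty(\Omega)$, so \eqref{wf} holds for all $\chi\in D(A)$. Thus $[\varphi,\psi]$ is a weak solution. The first and third properties in \eqref{reg} come from the weak convergences, and the second from $|F(s)|\leq c(1+s^6)$.

For every $t$, \eqref{b1} and \eqref{strong} imply that $[\varphi_n(t),\psi_n(t)]\rightharpoonup[\varphi(t),\psi(t)]$ in $V\times H$ and $\varphi_n(t)\to\varphi(t)$ in $H$. We take the lower limit in \eqref{galen}, using Fatou's lemma for the integral of $F$ and the weak lower semicontinuity of norms for all other terms. This gives \eqref{enineq}.

\smallskip
\emph{Step III (energy equality).} Let $q\leq4$ and let $[\varphi,\psi]$ be any weak solution. Since $\varphi\in L^\infty(0,T;L^6(\Omega))$,
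\begin{equation}\label{Rdual}
\|R\|_{V'}\leq c\|R\|_{6/5}\leq c\|p(\varphi)\|_{3/2}\|\psi-\mu\|_6\leq C\|\psi-\mu\|_V.
\end{equation}
Hence $\varphi_t,\psi_t\in L^2(0,T;V')$, and \eqref{wf} extends by density to $\chi\in V$.

The projections $u_k:=P_k\varphi$ and $v_k:=P_k\psi$ belong to $H^1(0,T;\W_k)$. The chain rule in finite dimensions gives, for every $t$,
\begin{equation}\label{proj}
\E(u_k(t),v_k(t))-\E(P_k\varphi_0,P_k\psi_0)=\int_0^t\big(\langle\varphi_t,m_k\rangle+\langle\psi_t,v_k\rangle\big)\,d\tau,
\end{equation}
where
$$m_k:=-\Delta u_k+P_kF'(u_k)=P_k\mu+P_k\big(F'(u_k)-F'(\varphi)\big).$$
At almost every time $u_k\to\varphi$ in $D(A)$, hence uniformly and in $V$, so that $F'(u_k)\to F'(\varphi)$ in $V$. Moreover, \eqref{key1} for $u_k$ and \eqref{key2} for $\varphi$ give
$$\|F'(u_k)\|_V\leq C\big(1+\|\Delta\varphi\|^2\big)\leq C\big(1+\|\nabla\mu\|\big)\in L^2(0,T).$$
By dominated convergence, $m_k\to\mu$ and $v_k\to\psi$ in $L^2(0,T;V)$. Since $\E$ is continuous on $V\times H$, the limit of \eqref{proj} is
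$$\E(\varphi(t),\psi(t))-\E(\varphi_0,\psi_0)=\int_0^t\big(\langle\varphi_t,\mu\rangle+\langle\psi_t,\psi\rangle\big)\,d\tau.$$
By \eqref{wf} the right hand side equals $-\int_0^t\D\,d\tau$.
\end{proof}

This completes the proof of the main result. For uniqueness we use the following condition, which is hypothesis (P1) of \cite{FGR} with its largest admissible exponent. It implies (P) with $q=4$.
\begin{description}
\item[(P1)] $p\geq0$ and $|p(s)-p(s')|\leq c_5(1+|s|^3+|s'|^3)|s-s'|$ for all $s,s'\in\mathbb{R}$.
\end{description}

\begin{thm}\label{uniqueness}
Let (F) and (P1) hold. Let $[\varphi_i,\psi_i]$, $i=1,2$, be weak solutions on $[0,T]$ with initial energies at most $M$, and put $\varphi:=\varphi_2-\varphi_1$, $\psi:=\psi_2-\psi_1$ and $y:=\|\varphi\|_{V'}^2+\|\psi\|_{V'}^2$. Then
$$y(t)+\int_0^t\big(\|\varphi\|_V^2+\|\psi\|^2\big)\,d\tau\leq e^{C(1+t)}y(0),\qquad\forall t\in[0,T],$$
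where $C$ depends only on $M$, $F$, $p$ and $\Omega$. In particular, the weak solution is unique.
\end{thm}

\begin{proof}
We use the test functions of \cite[Theorem 2]{FGR}, and control all coefficients by the single function $g:=(1+\D^{(1)}+\D^{(2)})^{1/2}$, where $\D^{(i)}$ is the dissipation of the $i$-th solution. By Step III both solutions satisfy the energy equality, so $\|\varphi_i\|_V+\|\psi_i\|\leq C$ and $\int_0^tg^2\,d\tau\leq C(1+t)$. From \eqref{key2} and $\|\nabla\varphi_i\|_3^2\leq\|\nabla\varphi_i\|\,\|\nabla\varphi_i\|_6$ we get
$$\|\psi_i-\mu_i\|_V\leq Cg,\qquad \|\varphi_i\|_\infty+\|\nabla\varphi_i\|_3\leq Cg^{1/4}.$$
Hence, for $\chi\in V$,
$$\|p(\varphi_1)\chi\|_V\leq c\big(\|p(\varphi_1)\|_\infty+\|\nabla p(\varphi_1)\|_3\big)\|\chi\|_V\leq Cg\|\chi\|_V.$$
By duality, multiplication by $p(\varphi_1)$ has norm at most $Cg$ on $V'$.

Let $\mu:=\mu_2-\mu_1$. The difference of the reaction terms is
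$$R:=\big(p(\varphi_2)-p(\varphi_1)\big)(\psi_2-\mu_2)+p(\varphi_1)(\psi-\mu).$$
Since the $\varphi_i$ are bounded in $L^6(\Omega)$, H\"older's inequality gives
$$\|F'(\varphi_2)-F'(\varphi_1)\|_{6/5}+\|p(\varphi_2)-p(\varphi_1)\|_{3/2}\leq C\|\varphi\|_6.$$
Therefore $\|\mu\|_{V'}\leq C\|\varphi\|_V$ and $\|R\|_{V'}\leq Cg(\|\varphi\|_V+\|\psi\|_{V'})$.

Testing $\varphi_t+A\mu=\mu+R$ with $A^{-1}\varphi$ and $\psi_t+A\psi=\psi-R$ with $A^{-1}\psi$, we obtain
$$\tfrac12y'+(\mu,\varphi)+\|\psi\|^2\leq Cg\big(\|\varphi\|_V\,y^{1/2}+y\big).$$
By (F), $(\mu,\varphi)\geq\|\nabla\varphi\|^2-\alpha\|\varphi\|^2\geq\|\varphi\|_V^2-(1+\alpha)\|\varphi\|_V\,y^{1/2}$. Young's inequality now yields $y'+\|\varphi\|_V^2+\|\psi\|^2\leq Cg^2y$, and Gronwall's lemma gives the claim.
\end{proof}

\section{Strong solutions and the global attractor}
\label{sec:strong}

By Lemma~\ref{key}, the dissipation controls the norm of the solution in $H^3(\Omega)\times V$ at each time. Higher regularity thus reduces to a pointwise bound on $\D$. We obtain it by differentiating $\D$, an idea taken from \cite[Section 4]{FGR}.

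\begin{thm}\label{regularity}
Let (F) and (P1) hold and let $\E(\varphi_0,\psi_0)\leq M$. Then the weak solution satisfies
\begin{equation}\label{smooth}
\|\varphi(t)\|_{H^3}^2+\|\psi(t)\|_V^2\leq C_M\big(1+t^{-1}\big),\qquad\forall t>0,
\end{equation}
where $C_M$ depends only on $M$, $F$, $p$ and $\Omega$. If moreover $\varphi_0\in H^3(\Omega)\cap D(A)$ and $\psi_0\in V$, then for every $T>0$
\begin{align*}
&\varphi\in L^\infty(0,T;H^3(\Omega)),\qquad \mu,\psi\in L^\infty(0,T;V),\\
&\varphi_t\in L^2(0,T;V),\qquad\psi_t\in L^2(0,T;H).
\end{align*}
\end{thm}

\begin{oss}
The condition $\partial_n\varphi_0=0$ is tacit in \cite[Theorem 3]{FGR} and explicit in \cite{CRW,GY}. It is necessary, because the conclusion makes $\varphi$ weakly continuous with values in $D(A)$.
\end{oss}

\begin{proof}
By uniqueness it suffices to bound the solutions of \eqref{gal}. For large $n$ their energy is at most $M+1$. The functions $\varphi_n,\psi_n,\mu_n$ are $C^1$ in time, and $\D_n$ is locally Lipschitz. Test the first two equations in \eqref{gal} with $\mu_n'$ and $\psi_n'$ and add. For almost every $t$ this gives
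$$\frac12\D_n'+\|\nabla\varphi_n'\|^2+\int_\Omega F''(\varphi_n)|\varphi_n'|^2+\|\psi_n'\|^2=\frac12\int_\Omega\partial_t\big[p(\varphi_n)\big](\psi_n-\mu_n)^2.$$
By (P1) and \eqref{key2}, the right hand side is at most
$$c\,\big\|1+|\varphi_n|^3\big\|\,\|\varphi_n'\|_6\,\|\psi_n-\mu_n\|_6^2\leq C\|\varphi_n'\|_V(1+\D_n).$$
The second and third terms on the left add up to at least $\|\varphi_n'\|_V^2-(1+\alpha)\|\varphi_n'\|_V\|\varphi_n'\|_{V'}$. As in \eqref{Rdual}, $\|\varphi_n'\|_{V'}\leq\|\nabla\mu_n\|+\|R_n\|_{V'}\leq C(1+\D_n)^{1/2}$. Young's inequality therefore gives
\begin{equation}\label{Dineq}
\D_n'+\|\varphi_n'\|_V^2+\|\psi_n'\|^2\leq C(1+\D_n)^2.
\end{equation}
Dividing by $1+\D_n$, integrating and using \eqref{b1}, we get
\begin{equation}\label{Dbound}
1+\D_n(t)\leq e^{C(1+t-s)}\big(1+\D_n(s)\big),\qquad0\leq s\leq t.
\end{equation}
Averaging over $s\in(t-\min\{t,1\},t)$ and using \eqref{b1} again, we find $\D_n(t)\leq C(1+t^{-1})$. Then \eqref{smooth} follows from \eqref{key2} and \eqref{strong}.

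Suppose now that $\varphi_0\in H^3(\Omega)\cap D(A)$ and $\psi_0\in V$. By \eqref{key1}, $\varphi_n(0)$ is bounded in $L^\infty(\Omega)$ and $\mu_n(0)=P_n(-\Delta\varphi_0+F'(P_n\varphi_0))$ is bounded in $V$. So $\D_n(0)$ is bounded, and \eqref{Dbound} bounds $\D_n$ on $[0,T]$. The bounds on $\varphi_n,\mu_n,\psi_n$ follow from \eqref{key2}, and those on $\varphi_n',\psi_n'$ follow by integrating \eqref{Dineq}.
\end{proof}

For $M$ such that it is nonempty, the set
$$\X_M:=\{[\varphi,\psi]\in V\times H:\ \E(\varphi,\psi)\leq M\}$$
is closed and bounded in $V\times H$, and we give it the induced metric. By Theorems~\ref{existence} and~\ref{uniqueness}, the formula $S(t)[\varphi_0,\psi_0]:=[\varphi(t),\psi(t)]$ defines a semigroup on $\X_M$.

\begin{thm}
Under (F) and (P1), the semigroup $S(t)$ has a global attractor in $\X_M$.
\end{thm}

\begin{proof}
Let $t>0$. By \eqref{smooth}, $S(t)\X_M$ lies in a compact subset of $\X_M$, which can be chosen to be the same for all $t\geq1$. On a compact subset of $V\times H$ the topologies of $V\times H$ and $V'\times V'$ coincide, so Theorem~\ref{uniqueness} shows that $S(t)$ is continuous on $\X_M$. A semigroup of continuous maps on a complete metric space that has a compact absorbing set has a global attractor \cite[Chap.~I, Theorem 1.1]{Te}.
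\end{proof}

\end{document}
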